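\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the optimal rate for sparse spectral clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider observations $X_i=z_i\theta+\varepsilon_i$ with labels $z_i\in\{-1,1\}$, a sparse centre $\theta$ and standard Gaussian noise. L\"offler, Wein and Bandeira proved that clustering along the direction found by the semidefinite relaxation of sparse PCA attains the minimax misclustering rate, with no sample splitting.

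We give a short proof of their theorem under the same hypotheses. Instead of estimating how far the solution moves when an observation is deleted, we show that the label of that observation does not change. This follows from an elementary rounding inequality, which also shows that the relaxation is tight. The proof needs no duality, KKT conditions or matrix perturbation theory.
\end{abstract}

\section{Introduction}
When the dimension $p$ of the data is much larger than the sample size $n$, clustering usually has to rely on some structure in the cluster centres. A common assumption is that they differ in only a few coordinates, and the basic model of this kind is
\begin{equation}\label{eq:model}
X_i=z_i\theta+\varepsilon_i,\qquad \varepsilon_i\overset{i.i.d.}{\sim}\mathcal N(0,I_p),\qquad z_i\in\{-1,1\},\qquad \|\theta\|_0\le s,
\end{equation}
for $i=1,\dots,n$, where $\theta$ and $z$ are fixed and unknown. An estimate $\hat z$ is judged by the fraction of wrong labels up to a global sign,
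\[
\ell(\hat z,z):=\min_{\pi\in\{-1,1\}}\frac1n\sum_{i=1}^n\mathbf 1(\pi\hat z_i\ne z_i).
\]

In low dimension the minimax rate for this loss is $\exp(-(1+o(1))\|\theta\|^2/2)$ as $\|\theta\|\to\infty$. It is attained by Lloyd's algorithm \cite{LZ16} and by spectral methods \cite{LZZ21,AFW22,ZZ24}. For sparse centres in high dimension, \cite{ASW13,CMZ19} bound the error made on a fresh observation, and \cite{JKW17} locate the phase transition for consistent clustering. L\"offler, Wein and Bandeira \cite[Theorem 2.1]{LWB22} showed that a polynomial-time algorithm based on sparse PCA retains the low-dimensional rate. They also gave evidence that their condition on $s$ is close to necessary for polynomial-time methods; see \cite{EGV25} for later work on computational lower bounds.

The difficulty in their upper bound is that the direction used to classify $X_i$ depends on $X_i$. They handle it with a leave-one-out stability estimate for the semidefinite program, and we know of no other proof of the theorem.

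In this article we show that no stability estimate is needed. Including $X_i$ in the sample adds the nonnegative term $\ip{X_i}{w}^2/n$ to the objective value of a direction $w$, and this term vanishes on the hyperplane $X_i^\perp$. We prove that such a term cannot move the maximiser across the hyperplane. Hence $X_i$ receives the label it would have received as a fresh observation, and a one-dimensional Gaussian tail bound finishes the proof. The only other probabilistic tools are the inequalities of Bernstein and Markov.

\subsection*{Notation}
For vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_0$ counts nonzero entries. For both vectors and matrices, $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\ip{\cdot}{\cdot}$ are taken entrywise, and $\|\cdot\|_F$ is the Frobenius norm. We write $A\succeq0$ if $A$ is symmetric and positive semidefinite, and set $\mathcal F:=\{P\in\RR^{p\times p}: P\succeq 0,\ \tr P=1\}$. This is the Fantope $\mathcal F^1$ of \cite{LWB22}, since $P\preceq I$ holds automatically. For $S\subset\{1,\dots,p\}$, the matrix $A_S\in\RR^{p\times p}$ agrees with $A$ on $S\times S$ and is zero elsewhere. Finally, $\sgn(0):=-1$ and $\Phi$ is the standard normal distribution function.

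\section{Sparse clustering with two symmetric centres}
\subsection{The algorithm and its misclustering rate}
Algorithm~\ref{alg} is the procedure of \cite{LWB22}. Its first step is the relaxation of sparse PCA due to d'Aspremont et al.\ \cite{dEJL07}.

\begin{algorithm}[h]
\KwIn{$X=[X_1,\dots,X_n]\in\RR^{p\times n}$ and a penalty $\lambda>0$}
\KwOut{$\hat z\in\{-1,1\}^n$}
\nl Find a maximiser $\hat P$ of $\ip{XX^T/n}{P}-\lambda\|P\|_1$ over $P\in\mathcal F$.\\
\nl Take a unit eigenvector $\hat u$ for the largest eigenvalue of $\hat P$.\\
\nl Set $\hat z_i=\sgn\ip{X_i}{\hat u}$ for $i=1,\dots,n$.
\caption{Sparse spectral clustering \cite{LWB22}}\label{alg}
\end{algorithm}

\begin{theorem}[L\"offler, Wein and Bandeira]\label{thm}
For every sufficiently large constant $C$ there are $c,c'>0$, depending only on $C$, with the following property. In the model \eqref{eq:model}, let $\log p\le n$ and $\|\theta\|_\infty\le\kappa\le\sqrt{\log p}$, where $\kappa>0$, and let
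\[
\tau_n^2:=\frac{s^2(1+\kappa^2)\log p}{n\|\theta\|^4}\le c .
\]
If Algorithm~\ref{alg} is run with $\lambda=C(1+\kappa)\sqrt{\log(p)/n}$, then
\begin{equation}\label{eq:rate}
\ell(\hat z,z)\le 2\exp\Big(-\frac{\|\theta\|^2}{2}\big(1-c'\tau_n-\|\theta\|^{-1}\big)\Big)
\end{equation}
with probability at least $1-2p^{-1}-e^{-\|\theta\|/2}$.
\end{theorem}

\noindent The hypotheses and the bound \eqref{eq:rate} are those of \cite[Theorem 2.1]{LWB22}. The probability stated there, $1-8p^{-1}-2e^{-\|\theta\|/2}$, is slightly smaller.

\subsection{Comparison with existing arguments}
The proof in \cite{LWB22} first establishes a Frobenius error bound and support control for $\hat P$, following \cite{VCLR13,LV15}. It then takes an optimal dual variable, modifies it off the support, verifies the KKT conditions and derives a spectral gap. A curvature inequality converts this gap into a bound on $\|\hat P-\hat P^{(i)}\|_F$, where $\hat P^{(i)}$ is computed after resampling $X_i$. That bound is finally combined with Gaussian concentration for the norm of $\varepsilon_i$ on the support.

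Lemmas~\ref{lem:round} and~\ref{lem:sign} below replace all of these steps. They use a single concentration event, for the original sample, so there is no union bound over $i$. (In \cite{LWB22} this union bound runs over $n$ events of probability $O(p^{-2})$, which as written calls for $n=O(p)$.) We keep four ingredients from \cite{LWB22}: the idea of leaving out one observation, the concentration event of Lemma~\ref{lem:conc}, the device of restricting a feasible matrix to the support of $\theta$ and renormalising, and the closing use of Markov's inequality.

Rank-one solutions of sparse PCA relaxations are known under various conditions and are usually certified by a dual variable \cite{AW09,LV15,DZ25}. Lemma~\ref{lem:round} uses a Schur complement instead. It applies to suboptimal matrices as well as to the maximiser, and Lemma~\ref{lem:sign} depends on this.

Without the penalty, the preservation of signs is implicit in the classical theory of rank-one updates \cite{BNS78}. Indeed, if $v$ and $w$ are leading eigenvectors of symmetric matrices $A$ and $A+xx^T$, with eigenvalues $\nu\le\mu$, then $\ip xw\ip xv=(\mu-\nu)\ip wv$. Also without a penalty, Zhang and Zhou \cite{ZZ24} shortened the analysis of spectral clustering by means of a leave-one-out perturbation bound that is proportional to the score of the deleted point. Both results concern ordinary eigenvectors, and neither covers the penalised program.

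\section{Proof of Theorem~\ref{thm}}
Let $S$ be the support of $\theta$ and put
\[
\Delta:=\|\theta\|,\qquad u:=\theta/\Delta,\qquad \eta:=2\lambda s,\qquad \rho:=\frac{\eta}{\Delta^2}+\frac4n .
\]
From $1+\kappa\le\sqrt{2(1+\kappa^2)}$ we get $\eta/\Delta^2\le3C\tau_n$. From $\Delta^2\le s\kappa^2\le s\kappa\sqrt{\log p}\le\sqrt n\,\tau_n\Delta^2$ we get $1/n\le\tau_n$. With $c':=3C+4$ and $c:=(2c')^{-2}$ it follows that
\begin{equation}\label{eq:rho}
\rho\le c'\tau_n\le\tfrac12,\qquad\text{and hence}\qquad (1-\rho)\Delta^2\ge\rho\Delta^2>\eta .
\end{equation}
The noise in the sample covariance is controlled by a standard estimate, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:conc}
Let $W:=XX^T/n-I_p-\theta\theta^T$. If $C$ is large enough, the event $\Omega:=\{\|W\|_\infty\le\lambda\}$ has probability at least $1-2p^{-1}$.
\end{lemma}

On $\mathcal F$, the objective in Algorithm~\ref{alg} equals $1+G(P)$, where
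\[
G(A):=\theta^TA\theta-N(A),\qquad N(A):=\sum_{j,k}\big(\lambda|A_{jk}|-W_{jk}A_{jk}\big).
\]
The function $N$ is subadditive and positively homogeneous, so $G$ is concave and positively homogeneous. On $\Omega$ each summand of $N$ lies in $[0,2\lambda|A_{jk}|]$. Therefore, on $\Omega$, every matrix $A$ satisfies
\begin{equation}\label{eq:N}
0\le N(A_S)\le N(A)\qquad\text{and}\qquad N(A_S)\le2\lambda\|A_S\|_1\le\eta\|A_S\|_F .
\end{equation}
We write $g(w):=G(ww^T)$ and let $U$ be the compact set of unit vectors $w$ that are supported in $S$ and satisfy $\ip\theta w\ge0$. The next lemma rounds a feasible matrix to a vector in $U$ without loss in the objective.

\begin{lemma}\label{lem:round}
On $\Omega$, let $P\in\mathcal F$ satisfy $G(P)>\eta$. Then $w:=P_S\theta/\|P_S\theta\|$ is a well-defined element of $U$, and $g(w)\ge G(P)$, with equality only if $P=ww^T$.
\end{lemma}

\begin{proof}
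By \eqref{eq:N}, $\theta^TP_S\theta=\theta^TP\theta\ge G(P)>0$. Define
\[
y:=\frac{P_S\theta}{\sqrt{\theta^TP\theta}},\qquad R:=P_S-yy^T .
\]
Then $\ip\theta y=\sqrt{\theta^TP\theta}>0$, so $w=y/\|y\|\in U$. Since $P_S\succeq0$, the Cauchy--Schwarz inequality gives $(a^TP_S\theta)^2\le(a^TP_Sa)(\theta^TP_S\theta)$ for all $a$, which says that $R\succeq0$. Thus
\begin{equation}\label{eq:R}
0\le\|R\|_F\le\tr R=\tr P_S-\|y\|^2\le1-\|y\|^2 .
\end{equation}
As $R=R_S$, subadditivity and \eqref{eq:N} yield $N(yy^T)\le N(P_S)+N(-R)\le N(P)+\eta(1-\|y\|^2)$. Consequently
\[
\|y\|^2g(w)=\theta^TP\theta-N(yy^T)\ge G(P)-\eta(1-\|y\|^2),
\]
which rearranges to
\[
g(w)-\eta\ \ge\ \frac{G(P)-\eta}{\|y\|^2}\ \ge\ G(P)-\eta .
\]
Equality forces $\|y\|=1$, and then \eqref{eq:R} gives $R=0$ and $\tr P_S=1$. In that case the diagonal of $P\succeq0$ vanishes outside $S$, so $P=P_S=ww^T$.
\end{proof}

On $\Omega$ we have $G(\hat P)\ge g(u)\ge\Delta^2-\eta>\eta$ by \eqref{eq:N} and \eqref{eq:rho}. So Lemma~\ref{lem:round} applies to $\hat P$, and equality holds because $\hat P$ is a maximiser. Hence
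\begin{equation}\label{eq:tight}
\hat P=\hat w\hat w^T\quad\text{and}\quad\hat u=\pm\hat w\qquad\text{for some }\hat w\in U .
\end{equation}

Now fix $i$, put $x:=z_iX_i=\theta+z_i\varepsilon_i$, and let $v$ be a maximiser over $U$ of the leave-one-out objective
\[
f(w):=g(w)-\frac{\ip xw^2}{n}=\frac1n\sum_{j\ne i}\ip{X_j}{w}^2-1-\lambda\|w\|_1^2 .
\]
Since $f$ does not involve $X_i$, we choose $v$ as a function of $(X_j)_{j\ne i}$ alone. The following lemma says that $v$ and $\hat w$ label $X_i$ in the same way.

\begin{lemma}\label{lem:sign}
On $\Omega$, if $g(v)>\eta$ and $\ip xv\ne0$, then $\ip x{\hat w}\ip xv>0$.
\end{lemma}

\begin{proof}
Suppose not. The linear function $P\mapsto x^TP\theta$ takes the values $\ip xv\ip v\theta$ at $vv^T$ and $\ip x{\hat w}\ip{\hat w}\theta$ at $\hat P$. Their product is at most zero, so $x^TP\theta=0$ for some convex combination $P$ of $vv^T$ and $\hat P$. We have $P=P_S\in\mathcal F$, and $G(P)\ge g(v)>\eta$ because $G$ is concave and $G(\hat P)\ge g(v)$. The vector $w\in U$ of Lemma~\ref{lem:round} is a multiple of $P\theta$, so it is orthogonal to $x$. Therefore
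\[
f(w)=g(w)\ge G(P)\ge g(v)>f(v),
\]
contradicting the choice of $v$.
\end{proof}

\noindent It remains to bound the probability that $v$ misclassifies $X_i$.

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $\Omega$ occurs and that
\begin{equation}\label{eq:good}
|\ip{\varepsilon_i}{u}|\le\Delta\qquad\text{and}\qquad z_i\ip{\varepsilon_i}{v}>-\Delta\sqrt{1-\rho}.
\end{equation}
The first condition gives $|\ip xu|\le2\Delta$, so by \eqref{eq:N} and \eqref{eq:rho},
\[
\ip\theta v^2\ge g(v)\ge f(v)\ge f(u)\ge\Delta^2-\eta-\frac{4\Delta^2}{n}=(1-\rho)\Delta^2>\eta .
\]
As $\ip\theta v\ge0$, the second condition now gives $\ip xv=\ip\theta v+z_i\ip{\varepsilon_i}v>0$. Lemma~\ref{lem:sign} then shows that $z_i\ip{X_i}{\hat w}>0$.

Given $(X_j)_{j\ne i}$, both $u$ and $v$ are fixed unit vectors and $\varepsilon_i\sim\mathcal N(0,I_p)$. Since $\Phi(-t)\le\frac12e^{-t^2/2}$ for $t\ge0$, the probability that \eqref{eq:good} fails is at most
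\[
2\Phi(-\Delta)+\Phi\big(-\Delta\sqrt{1-\rho}\big)\le 2e^{-(1-\rho)\Delta^2/2}=:q .
\]
By \eqref{eq:tight}, on $\Omega$ the loss is at most the fraction of indices $i$ with $z_i\ip{X_i}{\hat w}\le0$. Averaging over $i$ gives $\E[\ell(\hat z,z)\mathbf 1_\Omega]\le q$. By Lemma~\ref{lem:conc} and Markov's inequality,
\[
\PP\big(\ell(\hat z,z)>qe^{\Delta/2}\big)\le 2p^{-1}+e^{-\Delta/2}.
\]
Since $\rho\le c'\tau_n$, the threshold $qe^{\Delta/2}$ is at most the right-hand side of \eqref{eq:rate}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:conc}}\label{app}
\begin{proof}
Let $\|\xi\|_{\psi_1}:=\inf\{t>0:\E e^{|\xi|/t}\le2\}$ be the sub-exponential norm. Bernstein's inequality \cite[Corollary 2.8.3]{Ver18} states that, for a universal $c_0>0$, independent centred variables $\xi_1,\dots,\xi_n$ with $\|\xi_i\|_{\psi_1}\le K$ satisfy
\[
\PP\Big(\Big|\frac1n\sum_{i=1}^n\xi_i\Big|\ge t\Big)\le2\exp\Big(-c_0n\min\Big\{\frac{t^2}{K^2},\frac tK\Big\}\Big),\qquad t\ge0 .
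\]
The entry $W_{jk}$ is the average of the independent centred variables
\[
\xi_i=\big(\varepsilon_{ij}\varepsilon_{ik}-\mathbf 1(j=k)\big)+z_i\theta_j\varepsilon_{ik}+z_i\theta_k\varepsilon_{ij}.
\]
Gaussian variables and products of two of them are sub-exponential, so by the triangle inequality we may take $K=K_0(1+\kappa)$ with $K_0$ universal. Let $b:=C/K_0\ge\max\{1,3/c_0\}$ and $t=\lambda$, so that $t/K=b\sqrt{\log(p)/n}$. Because $\log p\le n$, the minimum above is at least $b\log(p)/n$. Hence $\PP(|W_{jk}|>\lambda)\le2p^{-3}$, and summing over the $p^2$ entries proves the lemma.
\end{proof}

\end{document}
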